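\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\Petrucena}{Petru\v{c}e\c{n}a}
\title{Covering the most points with a unit ball:\\a short proof by moving orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\Petrucena{} recently showed that a closed unit ball covering the most of
\(N\) points in fixed dimension \(D\ge2\) can be found deterministically in
\(O(N^D)\) time and \(O(N)\) extra words. We give a shorter, self-contained
proof. The planar step becomes a question about \(n\) weighted items in a
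changing linear order, where each pair flips a bounded number of times:
which prefix is heaviest, and when? We answer it in \(O(n^2)\) time and
\(O(n)\) words by repeatedly halving a range of ranks. A tournament tree
identifies items that stay clear of the range, and a count of rank changes
bounds the number of subproblems. The proof uses no planar subdivision,
\(\varepsilon\)-nets, \(\varepsilon\)-approximations or derandomization,
and it does not assume general position.
\end{abstract}

\section{Introduction}\label{sec:intro}
A gardener has a bed of scattered seedlings and one sprinkler with a reach
of one metre. Where should it stand? She stretches a string across the bed
and slides it from left to right. For each seedling she marks the stretch of
string from which water would reach it. The marks drift as the string moves,
but only their order matters.

Let \(P\subset\R^D\) be a finite set of \emph{sites}. A centre \(c\)
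\emph{covers} a site \(p\) if \(\norm{c-p}\le1\), and \(M(P)\) is the
largest number of sites covered by one centre. We use the model
of~\cite{petrucena}, a real RAM with unit-cost arithmetic, square roots,
comparisons and indexed access, and no floor function. Memory is counted in
words, each holding a real or an index, and excludes the input and output.
Implied constants may depend on \(D\).

\begin{table}[htb]
\centering\small
\caption{Deterministic algorithms for placing one ball among \(N\) sites.}
\begin{tabular}{@{}llllll@{}}
\toprule
Authors & Year & Dimension & Time & Space & Main tool\\
\midrule
Chazelle, Lee~\cite{chazellelee} & 1986 & \(2\) & \(O(N^2)\) & \(O(N^2)\) & Stored arrangement\\
\Petrucena~\cite{petrucena} & 2026 & \(D\ge2\) & \(O(N^D)\) & \(O(N)\) & Derandomized cuttings\\
This paper & 2026 & \(D\ge2\) & \(O(N^D)\) & \(O(N)\) & Tournament trees\\
\bottomrule
\end{tabular}
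\end{table}

\begin{theorem}[\Petrucena~{\cite[Theorem~1.1]{petrucena}}]\label{thm:main}
Fix \(D\ge2\). Given a set \(P\) of \(N\) distinct sites in \(\R^D\), one
can deterministically compute a centre covering \(M(P)\) sites, together with
\(M(P)\) and the indices of the covered sites, in \(O(N^D)\) time and
\(O(N)\) extra words.
\end{theorem}

\noindent\textit{What makes the proof shorter?}
As in~\cite{petrucena}, the problem reduces to \(O(N^{D-2})\) planar
searches, and the difficulty is to finish each in quadratic time and linear
space. The original proof cuts the plane along a sample of circles. To choose
the sample it linearizes geometric queries, enumerates their traces, builds
approximations by merging and halving, and selects a net by conditional
expectations. We replace this construction by one greedy rule. Watch a low
set and a high set of items; whenever the top of the low set passes the bottom
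of the high set, set both items aside. Until many pairs have been set aside,
the remaining items are separated and the subproblem shrinks. Once many have
been set aside, many ranks have changed, and these changes pay for starting
again.

\section{Placing one disk by moving a vertical line}\label{sec:plane}
\subsection{What if we keep only the order?}
A \emph{moving order} on \(n\) items consists of a finite, linearly ordered
set of \emph{moments} and, at each moment, a linear order of the items, read
from bottom to top. A pair of items \emph{flips at} \(t\) if its order at
\(t\) differs from its order at the preceding moment. Any number of pairs may
flip together, but no pair flips more than \(s\) times, where \(s\ge1\) is a
constant.

The orders are given implicitly. Moments have names of \(O(1)\) words that can
be compared in constant time, and the first moment is known. For any two items
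we can obtain, in constant time, their initial order and the list of their
flips. We can therefore compare two items at any moment, or find their next
flip, in constant time.

\begin{theorem}[Best prefix]\label{thm:prefix}
Give each of the \(n\) items of a moving order a real weight of either sign.
A moment \(t\) and a length \(k\ge0\) for which the \(k\) lowest items at
\(t\) have the greatest total weight can be found deterministically in
\(O(n^2)\) time and \(O(n)\) words.
\end{theorem}
The proof is in Section~\ref{sec:prefix}. We first deduce
Theorem~\ref{thm:main} from it.

\subsection{Turning depth into a prefix sum}
A \emph{region} is the set of points \((x,y)\in\R^2\) satisfying an inequality
\begin{equation}\label{eq:region}
  \alpha(x^2+y^2)+\beta x+\gamma y+\eta\le0 .
\end{equation}
It is a closed disk (possibly one point), the closed exterior of a circle, a
closed halfplane, the plane or the empty set. When regions carry weights, the
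\emph{depth} of a point is the total weight of those containing it.

\begin{theorem}[Planar depth]\label{thm:planar}
For \(m\ge1\) regions with nonnegative weights, a point of maximum depth can
be found deterministically in \(O(m^2)\) time and \(O(m)\) words.
\end{theorem}
\begin{proof}
\emph{The items.} The vertical line at \(x\) meets a region in at most two
disjoint closed intervals, which may be single points or unbounded. Give a
region of weight \(\omega\) four items: a \emph{start} of weight \(\omega\)
and an \emph{end} of weight \(-\omega\) for its lowest interval, and the same
for a second interval. An item is \emph{present} at \(x\) if its interval
exists. Its \emph{height} in \([-\infty,\infty]\) is then the corresponding
endpoint. Order the present items by height, with starts before ends at equal
heights. Put the absent items above them all, ends before starts. Break other
ties by index.

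The depth at \((x,y)\) is the weight of a prefix, namely the items of height
less than \(y\) together with the starts of height \(y\). Conversely, follow
the running total up the list. Across the items of one finite height \(y\) it
rises and then falls, and its peak is the depth at \((x,y)\). The items at
\(-\infty\) are starts and those at \(+\infty\) are ends, so the totals there
are at most the depth far down or far up the line. After the last present item
the total is zero, and it is never positive again. Thus the heaviest prefix at
\(x\) weighs exactly the maximum depth on that line. Sorting the items finds a
point attaining it.

\emph{The moments.} Take two items and the boundaries of their regions,
regarding a one-point disk as a circle. Their \emph{critical values} are the
\(x\)-coordinates of the leftmost and rightmost points of each circle, of each
vertical line, and, if the two boundaries differ, of their intersection points.
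There are at most six. On an open interval without critical values, each item
is always absent, or stays at one infinite height, or follows a semicircle or
a nonvertical line. Two such curves either coincide or do not meet there.
Hence the order of the pair is constant on the interval.

Cut the \(x\)-axis at the critical values of all pairs. The moments are the
cut points and the open intervals that remain; we never list them. Name the
point \(\xi\) by \((\xi,0)\) and the interval with left end
\(\xi\ge-\infty\) by \((\xi,1)\), and compare names lexicographically. For a
given pair, evaluate its order at each of its own critical values and once in
each interval they leave. This gives its initial order and its at most
\(s=12\) flips in constant time, using arithmetic and square roots.

Apply Theorem~\ref{thm:prefix} to the \(4m\) items. If the winning moment is
an interval, one scan of all pairs finds its right end in \(O(m^2)\) time.
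Choose \(x\) in the winning moment and return a deepest point on its vertical
line.
\end{proof}

For example, the unit disks about \((\pm1,0)\) share only the origin. At the
moment \(x=0\) the present items read start, start, end, end, and a prefix of
weight two records the contact. Tangencies, coincident circles and multiple
crossings need no further attention.

\section{Placing a ball in three or more dimensions}\label{sec:high}
The reduction in this section follows~\cite[Section~3]{petrucena}. It is
shorter here because Theorem~\ref{thm:planar} accepts every inequality of the
form~\eqref{eq:region}. We need not choose a projection pole or treat
one-point regions separately.

Let \(D\ge3\), and let \(I\subseteq P\) be affinely independent with
\(1\le|I|\le D-2\). Let \(z\) be the point of \(\aff I\) equidistant from the
sites of \(I\), say at distance \(\rho\). Let \(V\) be the space of vectors
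orthogonal to \(\aff I\); its dimension is \(D-|I|+1\ge3\). The centres at
distance exactly one from every site of \(I\) form the set
\[
  S_I=\{z+v: v\in V,\ \norm v^2=1-\rho^2\}.
\]
Discard \(I\) if \(\rho>1\). Otherwise put \(r=\sqrt{1-\rho^2}\), choose any
orthonormal \(e_1,e_2,e_3\in V\), and let \(\Sigma_I\) be the part of \(S_I\)
with \(v\) in their span. This is a two-sphere, or a point if \(r=0\). Linear
algebra and square roots give these data in constant time.

\begin{lemma}[One sphere suffices]\label{lem:sphere}
If \(P\ne\varnothing\), some \(\Sigma_I\) contains an optimal centre.
\end{lemma}
\begin{proof}
Let \(Q\ne\varnothing\) be the set of sites covered by one optimal centre, and
let \(K\) be the set of all centres covering \(Q\). Then \(K\) is nonempty and
compact, and all its points are optimal. A boundary point of \(K\) is at
distance one from a site of \(Q\). So there is an affinely independent
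\(I\subseteq Q\) with \(1\le|I|\le D-2\) and \(S_I\cap K\ne\varnothing\). Take
a largest one. If \(|I|=D-2\), then \(\Sigma_I=S_I\) and we are done.

Otherwise, by maximality, a point of \(S_I\cap K\) is at distance less than
one from every site of \(Q\setminus\aff I\). A site \(q\in\aff I\) has the same
squared distance \(\norm{z-q}^2+r^2\) from all points of \(S_I\). Hence
\(S_I\cap K\) is both open and closed in the connected set \(S_I\), and
\(\Sigma_I\subseteq S_I\subseteq K\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For empty input return the origin. For \(D=2\) apply Theorem~\ref{thm:planar}
to the unit disks about the sites, each of weight one. For \(D\ge3\) take the
\(O(N^{D-2})\) sets \(I\) one at a time. The inverse stereographic map
\[
  c(x,y)=z+r\,\frac{2x\,e_1+2y\,e_2+(x^2+y^2-1)\,e_3}{x^2+y^2+1}
\]
sends \(\R^2\) into \(\Sigma_I\) and omits at most the point \(z+re_3\). The
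centre \(c(x,y)\) covers \(p\) exactly when
\[
  \norm{z-p}^2+r^2-1+2(z-p)\cdot\bigl(c(x,y)-z\bigr)\le0 .
\]
Multiplying by \(x^2+y^2+1\) puts this in the form~\eqref{eq:region}. Apply
Theorem~\ref{thm:planar} to these \(N\) regions with unit weights. Count the
sites covered by the image of the returned point and by \(z+re_3\), and keep
the best centre seen. It is optimal by Lemma~\ref{lem:sphere}. Each \(I\)
costs \(O(N^2)\) time and reuses the same \(O(N)\) words. In every dimension,
one more pass over \(P\) lists and counts the covered sites.
\end{proof}

\section{The BestPrefix algorithm for moving orders}\label{sec:prefix}
Throughout this section \(\delta=1/(s+3)\), and the symbol \(\infty\) follows
all moments.

\subsection{Keeping two sets apart}\label{sec:apart}
Suppose that every item of a set \(A\) is below every item of a set \(B\) at
moment \(t_0\), and let \(g\ge1\) be an integer. The \emph{run} on \((A,B)\)
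with budget \(g\) goes through the later moments in order. At each one, while
the highest remaining item of \(A\) is above the lowest remaining item of
\(B\), it deletes both. It stops as soon as it has deleted \(g\) pairs. Call
that moment \(\tau\), with \(\tau=\infty\) if it never comes, and write
\(A_*,B_*\) for the items that remain. Then \(\tau>t_0\), each set has lost at
most \(g\) items, and
\begin{equation}\label{eq:apart}
  A_*\text{ is entirely below }B_*\text{ at every moment of }[t_0,\tau).
\end{equation}

There may be quadratically many flips during a run. We need only a polynomial
saving over that number, and a kinetic tournament~\cite{bgh} supplies it.

\begin{lemma}[Cost of a run]\label{lem:run}
If \(|A|+|B|\le m\), where \(m\ge2\), then \(\tau\), \(A_*\) and \(B_*\) can be
computed in \(O(m^{2-\delta}\log^2m)\) time and \(O(m)\) words.
\end{lemma}
\begin{proof}
If either set is empty there is nothing to do. Otherwise build balanced binary
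trees with leaf sets \(A\) and \(B\). Each node stores its \emph{leader}, the
highest remaining item among its leaves in the tree of \(A\), and the lowest in
the tree of \(B\). Join the two trees under a common root, which has no leader.
The \emph{alarm} of an internal node is the next flip of its children's
leaders, or \(\infty\) if there is none or a leader is missing. Each node also
stores the earliest alarm in its subtree. A node can be recomputed from its
children in constant time.

Before the earliest alarm \(t\), no leader changes and no deletion is due. If
\(t=\infty\) the run is over. Otherwise follow the stored minima down to all
nodes with alarm \(t\), and recompute those nodes and their ancestors from the
bottom up. Then make the deletions due at \(t\), recomputing two paths after
each. Apart from \(O(m)\) time to start, we spend \(O(\log m)\) per alarm that
goes off and per deletion.

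When the alarm of a node goes off, its own leader or a child's leader changes
at that moment. Indeed, if both children keep their leaders, those two items
have flipped. This changes the node's leader or, at the root, forces a
deletion. It therefore suffices to count changes of leader.

List the successive leaders of a node with \(m'\) leaves, without immediate
repetitions. Suppose \(a,b,a,\dots\) is an alternating subsequence of length
\(h\). At each of its first \(h-1\) terms both items remain, since the other
one leads later. So the pair flips at least \(h-2\) times, and \(h\le s+2\).
The list is thus a Davenport--Schinzel sequence, and Lemma~\ref{lem:ds} bounds
its length by \((s+3)(m')^{2-\delta}\). The sum over one level of the tree is
\(O(m^{2-\delta})\), and there are \(O(\log m)\) levels.
\end{proof}

\subsection{From one range of ranks to a tree of cells}\label{sec:cells}
We pad the order with items of weight zero that never flip. First add items on
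top until \(n\ge2\) is a power of two. Then add \(n\) more at the bottom and
\(n\) more on top. Write \(\Pi_k(t)\) for the set of the \(k\) lowest items at
moment \(t\), so that an item of \emph{rank} \(k\) is the highest one in
\(\Pi_k(t)\). We must maximize the weight of \(\Pi_k(t)\) over all \(t\) and
all \(k\) with \(n\le k\le2n\).

A \emph{cell} is responsible for the lengths \(k\in[l,l+w]\subseteq[n,2n]\)
during a half-open interval \(J\) of moments. Its \emph{width} \(w\ge2\) is a
power of two dividing \(l\). It comes with a partition of the items into a
lower set \(L\), a list \(F\) and an upper set \(U\), such that
\begin{equation}\label{eq:cell}
  |F|\le6w,\qquad L\subseteq\Pi_{l-w}(t),\qquad
  U\cap\Pi_{l+2w}(t)=\varnothing\qquad(t\in J).
\end{equation}
We store only \(l\), \(w\), the ends of \(J\), the list \(F\), and the size and
weight of \(L\). These suffice, because for \(t\in J\) and
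\(l-w\le k\le l+2w\),
\begin{equation}\label{eq:prefix}
  \Pi_k(t)=L\cup\{\text{the }k-|L|\text{ lowest items of }F\text{ at }t\}.
\end{equation}
The root cell has \(l=w=n\), all the moments, and all \(3n\) items in \(F\).

A cell of width two is a leaf. Its list has at most twelve items and hence
\(O(1)\) flips. Sort \(F\) at the first moment of \(J\) and at each of these
flips within \(J\), and score the three lengths by~\eqref{eq:prefix}. This
takes constant time.

To split a cell of width \(w\ge4\), put \(w'=w/2\) and \(g=w/4\), and treat
\(l'=l\) and \(l'=l+w'\) in turn. The ranks that appear in~\eqref{eq:cell} for
a child are \(p=l'-w'\) and \(q=l'+2w'\). The parent has room to spare on both
sides:
\[
  l-w\le p-2g,\qquad q+2g\le l+2w .
\]
Let \(t_0\) be the first moment of \(J\) not yet assigned to a child with this
\(l'\). By~\eqref{eq:prefix}, sorting \(F\) at \(t_0\) gives the four sets
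\begin{equation}\label{eq:four}
\begin{aligned}
  A^-&=F\cap\Pi_{p-2g}(t_0), &\qquad B^-&=F\setminus\Pi_{p-g}(t_0),\\
  A^+&=F\cap\Pi_{q+g}(t_0),  &\qquad B^+&=F\setminus\Pi_{q+2g}(t_0).
\end{aligned}
\end{equation}
Make separate runs on \((A^-,B^-)\) and \((A^+,B^+)\), each with budget \(g\).
Let \(t_1\) be the earliest of their two stopping moments and the right end of
\(J\). The next child has lengths \([l',l'+w']\), interval \([t_0,t_1)\), and
\begin{equation}\label{eq:child}
  L'=L\cup A^-_*,\qquad U'=U\cup B^+_*,\qquad
  F'=F\setminus(A^-_*\cup B^+_*).
\end{equation}

\begin{algorithm}[htb]
\caption{\textsc{BestPrefix}: call \textsc{Visit} on the root and return the best pair seen}\label{alg:prefix}
\small
\begin{algorithmic}
\Procedure{Visit}{a cell with parameters \(l,w,J\) and list \(F\)}
  \If{\(w=2\)}
    \State Score the leaf, update the best pair \((t,k)\), and \textbf{return}.
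  \EndIf
  \For{\(l'\in\{l,\ l+w/2\}\)}
    \State \(t_0\gets\) the first moment of \(J\).
    \While{\(t_0\in J\)}
      \State Form the sets~\eqref{eq:four}; make the two runs and determine \(t_1\).
      \State \textsc{Visit} the child~\eqref{eq:child} on \([t_0,t_1)\); then \(t_0\gets t_1\).
    \EndWhile
  \EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Children are cells]\label{lem:child}
Each child satisfies~\eqref{eq:cell} with its own parameters.
\end{lemma}
\begin{proof}
An item of \(F'\) has rank in \((p-2g,q+2g]\) at \(t_0\), or was deleted from
\(A^-\), or was deleted from \(B^+\). Thus \(|F'|\le(q-p+4g)+2g=6w'\).

Fix \(t\in[t_0,t_1)\). We have \(L\subseteq\Pi_{l-w}(t)\subseteq\Pi_p(t)\), so
consider \(a\in A^-_*\). The items outside \(U\cup B^-\) are exactly those of
\(\Pi_{p-g}(t_0)\). Hence at most \(p\) items lie outside \(U\cup B^-_*\), and
\(a\) is one of them. If \(a\notin\Pi_p(t)\), then \(\Pi_p(t)\) avoids
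\(B^-_*\) by~\eqref{eq:apart} and avoids \(U\) by~\eqref{eq:cell}. This leaves
it fewer than \(p\) items, a contradiction. So \(L'\subseteq\Pi_p(t)\). The
same argument with all orders reversed gives \(U'\cap\Pi_q(t)=\varnothing\).
\end{proof}

\subsection{Why are there few cells?}\label{sec:count}
A \emph{move} is a triple \((a,k,t)\) such that item \(a\) enters or leaves
\(\Pi_k\) at moment \(t\). The number of moves of \(a\) at \(t\) is the
absolute change in its rank, which is at most the number of pairs containing
\(a\) that flip at \(t\). Padding items never flip, so there are at most
\(2s\binom n2\le sn^2\) moves altogether.

\begin{lemma}[Cell count]\label{lem:count}
The number \(C_w\) of cells of width \(w\) is at most \(8sn^2/w^2\).
\end{lemma}
\begin{proof}
Fix the width \(w'=2g\) of the children. Each parent has two children that
reach the right end of its interval. For any other child, one of the two runs
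deleted its \(g\)th pair at \(t_1\). Consider the \(g\) lengths
\[
  p-2g\le k<p-g\quad\text{for the lower run},\qquad
  q+g\le k<q+2g\quad\text{for the upper run}.
\]
For each such \(k\) and each deleted pair \((a,b)\), we have
\(a\in\Pi_k(t_0)\) and \(b\notin\Pi_k(t_0)\). At the moment of deletion \(b\)
is below \(a\), so these two statements no longer both hold. Hence \(a\) or
\(b\) makes a move at length \(k\) during \((t_0,t_1]\). The pairs are
disjoint, so we can charge the child with \(g^2\) distinct moves.

No move is charged to two cells of this width. As \(p\) and \(q\) are multiples
of \(2g\), the residue of \(k\) modulo \(2g\) tells us which run was used, and
then \(k\) determines \(l'\). Cells with the same \(l'\) and width have
disjoint intervals. Therefore
\[
  C_{w'}\le2C_{2w'}+\frac{sn^2}{g^2}=2C_{2w'}+\frac{4sn^2}{(w')^2}.
\]
The bound follows by induction from \(C_n=1\).
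\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prefix}]
Since \(t_1>t_0\) and there are finitely many moments,
Algorithm~\ref{alg:prefix} terminates. The children of a cell cover all its
pairs \((t,k)\), so the leaves cover those of the root. By
Lemma~\ref{lem:child} and~\eqref{eq:prefix}, the best score at the leaves is
the optimum.

Creating a cell of width \(w\) takes one sort and two runs on at most \(12w\)
items. This costs \(O(w^{2-\delta}\log^2w)\) by Lemma~\ref{lem:run}. By
Lemma~\ref{lem:count} the total time is
\[
  O\Bigl(\sum_{w=2,4,\dots,n}\frac{n^2}{w^2}\,w^{2-\delta}\log^2w\Bigr)
  =O\Bigl(n^2\sum_{i\ge1}\frac{i^2}{2^{\delta i}}\Bigr)=O(n^2).
\]
Only one cell of each width is active at a time, and it needs \(O(w)\) words.
These amounts sum to \(O(n)\).
\end{proof}

\section{Related work and conclusions}\label{sec:related}
\subsection{Cuttings, levels and tournaments}
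Theorem~\ref{thm:main} is due to \Petrucena~\cite{petrucena}, and we know of
no other proof. From that paper we take the reduction to two-spheres, the use
of stereographic projection, and the idea of passing a shorter list and a
constant weight down a depth-first recursion. Theorem~\ref{thm:prefix}
replaces its Section~4 and Appendix~B, which adapt the hierarchical cuttings
of Chazelle~\cite{chazelle} and Wang~\cite{wang} to degenerate circles and
linear space. Quadratic time for unit disks goes back to Chazelle and
Lee~\cite{chazellelee}. For lines, the topological sweep of Edelsbrunner and
Guibas~\cite{eg} achieves quadratic time and linear space.

Our cells play the part of a hierarchical cutting in the coordinates of moment
and rank. Paying for cells with crossings is Chazelle's idea~\cite{chazelle}.
Approximating a level within a band of nearby levels goes back to Edelsbrunner
and Welzl~\cite{ew}, and Matou\v{s}ek~\cite{matousek} built cuttings of lines
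from such approximations. The closest predecessor in aim is the work of Chan
and Tsakalidis~\cite{ct}, who construct optimal cuttings of lines without
\(\varepsilon\)-nets or \(\varepsilon\)-approximations. Wang~\cite{wang}
notes that their use of slopes is an obstacle to extending the method to
curves. A moving order has no slopes and need not even change continuously.

Kinetic tournaments, with their analysis by Davenport--Schinzel
sequences~\cite{ds}, are due to Basch, Guibas and Hershberger~\cite{bgh}.
Tracing a level with one priority queue on each side is also
standard~\cite{ew,chan99}. Our runs delete the two offending items instead of
exchanging them, and start with a gap of \(g\) ranks between the two sides.
The gap makes each deletion worth \(g\) moves, so no bound on the complexity
of a single level is needed. The bound on the total number of moves is the
easy inequality between rank displacement and inversions; see Diaconis and
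Graham~\cite{dg}.

\subsection{Concluding remarks}
The proof gives the same bounds as~\cite{petrucena}, and we have not tried to
optimize its constants. That paper's lower bounds and its faster algorithm for
inputs with few uncovered sites are separate results, which we do not reprove.
Can Theorem~\ref{thm:prefix} be improved by a logarithmic factor for the
moving orders that come from circles, while keeping linear space?

\appendix
\section{A subquadratic bound for the sequence of leaders}\label{app:ds}
Nearly linear bounds for the following sequences are classical~\cite{ds,szemeredi},
and a reader who knows them can skip this appendix. The weak form we need has
a short proof. It applies the idea of Chan's inequality for levels~\cite{chan05}
to a move-to-front list.

\begin{lemma}\label{lem:ds}
Suppose a sequence on \(m\ge1\) symbols has no two adjacent terms equal and no
alternating subsequence \(a,b,a,\dots\) of length greater than \(h\). Then its
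length is at most \((h+1)\,m^{2-\delta}\), where \(\delta=1/(h+1)\).
\end{lemma}
\begin{proof}
Read the sequence, keeping the symbols seen so far in a list with the most
recently read first. The \emph{position} \(d\) of a term is the place of its
symbol in the list just before it is read, with \(d=\infty\) at a first
occurrence. Let \(c_i\) count the terms with \(d>i\), and put
\(\sigma_i=c_1+\dots+c_i\). Then \(\sigma_1\) is the length of the sequence
and \(c_{m+1}\le m\).

Fix \(i\ge1\). A symbol enters the first \(i+1\) places only when it is read
with \(d>i+1\), and it then joins at most \(i\) others. So at most
\(i\,c_{i+1}\) pairs of symbols are ever together in those places. A term with
\(d\le i+1\) overtakes \(d-1\) symbols, each forming such a pair with it. By
the alternation bound, a pair accounts for at most \(h\) overtakings. Hence
\[
  \sigma_i=\sum_{\text{terms}}\min(d-1,i)
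  \le h\,i\,c_{i+1}+i\,c_{i+1}=(h+1)\,i\,c_{i+1}.
\]
With Bernoulli's inequality this gives
\(\sigma_{i+1}\ge(1+\delta/i)\,\sigma_i\ge(1+1/i)^\delta\sigma_i\). Multiplying
over \(i<m\), and using the displayed bound at \(i=m\), we obtain
\(m^\delta\sigma_1\le\sigma_m\le(h+1)m^2\).
\end{proof}

\end{document}
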